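\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\SP}{\mathcal{SP}}

\title{On extending diffeomorphisms of a trivial surface\\
in the 4-sphere by means of handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirose proved that the extensible diffeomorphisms of a trivially embedded
surface in the 4-sphere are exactly those which preserve its Rokhlin quadratic
form. We give a short and elementary proof, which treats every genus at once
and uses no generating set of any mapping class group.
\end{abstract}

\section{Introduction}

All manifolds and maps are smooth, and a \emph{curve} is a simple closed curve.
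Let $K\subset S^4$ be a closed connected oriented surface of genus $g\ge1$.
It is \emph{trivially embedded} if it is the boundary of a 3-dimensional
handlebody in $S^4$. Such a surface is unique up to diffeomorphism of $S^4$
(see Lemma~\ref{lem:embed}), and we write $\Sigma_g$ for it. Let $\E(S^4,K)$ be
the group of those mapping classes of $K$ which are induced by orientation
preserving diffeomorphisms of $S^4$.

The \emph{Rokhlin quadratic form} $q_K\colon H_1(K;\Z_2)\to\Z_2$ is defined as
follows (see \cite{FK} and \cite[\S1]{Hirose}). Given a curve $c$ on $K$, take a
compact surface $P\subset S^4$ with boundary $c$, which leaves $K$ normally and
is otherwise transverse to $K$. Push $P$ to a transverse copy $P'$, moving its
boundary off $c$ within $K$. Then $q_K(c)$ is the number of points of
$\operatorname{int}P\cap(P'\cup K)$, modulo $2$. It depends only on the
$\Z_2$-homology class of $c$, and
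\begin{equation}\label{eq:q}
q_K(x+y)=q_K(x)+q_K(y)+x\cdot y ,
\end{equation}
where $x\cdot y$ is the intersection number modulo $2$. We put
$q=q_{\Sigma_g}$. The stabilizer of $q$ in the mapping class group of
$\Sigma_g$ is the \emph{spin mapping class group} $\SP_g$. The following
theorem is due to Montesinos for $g=1$ and to Hirose for $g\ge2$.

\begin{thm}[\cite{Montesinos,Hirose}]\label{thm:main}
The groups $\E(S^4,\Sigma_g)$ and $\SP_g$ coincide for all $g\ge1$.
\end{thm}

The purpose of this paper is to prove it in a simpler way. The argument gives
the following slightly more precise statement, in which $\phi$ may also reverse
the orientation of $\Sigma_g$.

\begin{thm}\label{thm:precise}
Every diffeomorphism $\phi$ of $\Sigma_g$ which preserves $q$ is the restriction
of a diffeomorphism of $S^4$ isotopic to the identity.
\end{thm}

Hirose finds finitely many generators of $\SP_g$ and extends each of them, in
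part by means of Montesinos' theorem. For $g\ge3$, the generation is shown by
computing with Johnson's generators of the Torelli group \cite{Johnson}, then in
the level $2$ congruence subgroup, and then in the orthogonal group over
$\Z_2$. For $g=2$, it is shown by the Reidemeister--Schreier method. Other
generating sets were later found by Hamenst\"adt \cite{Ham}, Lawande and Saha
\cite{LS}, and Bianchi \cite{Bianchi}. We use none of these results, nor the
case $g=1$, nor the generation of the mapping class group by Dehn twists.
Instead, we show that $\phi$ carries the standard meridians to meridians of
another handlebody in $S^4$ bounded by $\Sigma_g$. This suffices, because
handlebodies are easy to move in $S^4$ (\S2). The new handlebody is obtained by
changing one meridian at a time (\S3).

Several ingredients have predecessors. Lemma~\ref{lem:embed} is the standard
framing argument for a thickened graph; compare the tube trick in
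\cite[Example 1.1]{HiroseSurvey}. Lowering intersection numbers by surgery goes
back to Lickorish \cite{Lickorish}, and changing a cut system one curve at a
time to Hatcher and Thurston \cite{HT} and Wajnryb \cite{Wajnryb}. The closest
work is that of Bianchi \cite[\S3]{Bianchi}, who proves that a complex of cut
systems on which $q$ vanishes is connected and simply connected. His
connectivity theorem could replace \S\S3.2--3.3 below, and the parity count at
the end of Lemma~\ref{lem:surgery} is the one in his ``1-1-2 trick''. That trick
does surgery on a curve along a subarc of a second curve, and needs two
consecutive crossings of the same sign. We take the arc in the complement of
both curves. A suitable arc then always exists, so there are no cases to
distinguish. Finally, Hughes, Kim and Miller \cite{HKM} apply
Theorem~\ref{thm:main} to the construction of handlebodies in $S^4$; here we
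argue in the opposite direction.

\section{Extensions given by handlebodies}

Besides the classification of surfaces, general position, and the uniqueness
of tubular neighborhoods, we use three classical facts.
\begin{itemize}
\item An isotopy of a compact submanifold extends to an ambient isotopy,
supported near its track \cite[Chapter 8, \S1]{Hirsch}.
\item Any two embeddings of a 3-ball in $S^4$ are isotopic
\cite[Chapter 8, \S3]{Hirsch}.
\item Every diffeomorphism of $S^2$ extends over the 3-ball \cite{Smale}.
\end{itemize}
We say that two curves \emph{cross once} if they meet in a single point,
transversely. The Dehn twist about $c$ is denoted by $T_c$.

We first fix a model for $\Sigma_g$. Write
\[
S^4=(\R^2\times\C)\cup\{\infty\}\ \supset\ S^3=(\R^2\times\R)\cup\{\infty\},
\]
and let $B_-$ be the 3-ball $(\R^2\times(-\infty,0])\cup\{\infty\}$. Choose
disjoint round disks $D_1,\dots,D_g$ in $\R^2$. Inside each box
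$D_i\times[0,1]$, attach to $B_-$ an unknotted 1-handle, the $i$-th
\emph{arch}. Let $H$ be the resulting handlebody, and let
$\Sigma_g=\partial H$. Let $a_i$ be the boundary of the cocore of the $i$-th
arch, and let $b_i$ be the boundary of the disk which fills the opening under
that arch. The curves $a_i$ and $b_i$ cross once, and these $2g$ curves have no
other intersections. Their classes form a basis of $H_1(\Sigma_g;\Z_2)$. Taking
for $P$ one of the disks just named, and for $P'$ a parallel disk in $S^3$, we
get
\begin{equation}\label{eq:basis}
q(a_i)=q(b_i)=0\qquad(1\le i\le g).
\end{equation}

A diffeomorphism of the pair $(S^4,\Sigma_g)$ carries the surfaces $P,P'$ for a
curve to such surfaces for its image. This gives the easy half of
Theorem~\ref{thm:main}:

\begin{lem}\label{lem:easy}
Every diffeomorphism of the pair $(S^4,\Sigma_g)$ preserves $q$. In particular
$\E(S^4,\Sigma_g)\subset\SP_g$. \qed
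\end{lem}

Let $\tau_i\colon H\to H$ be the full twist of the $i$-th arch about its axis.
It is supported near the cocore, and it restricts to $T_{a_i}$ on $\Sigma_g$.

\begin{lem}\label{lem:embed}
For every embedding $e\colon H\to S^4$, there are a product
$\tau=\tau_1^{\epsilon_1}\cdots\tau_g^{\epsilon_g}$ with
$\epsilon_i\in\{0,1\}$, and a diffeomorphism $\Phi$ of $S^4$ isotopic to the
identity, such that $\Phi|_H=e\circ\tau$.
\end{lem}

\begin{proof}
By isotopy extension, it is enough to find $\tau$ such that $e\circ\tau$ is
isotopic to the inclusion. We may therefore change $e$ by isotopies. Regard $H$
as a regular neighborhood of $X=B\cup k_1\cup\dots\cup k_g$. Here $B$ is a
3-ball in the interior of $B_-$, and the $k_i$ are disjoint arcs attached to
$B$ at their ends, with $k_i$ running along the axis of the $i$-th arch.

By the second fact above, applied to a ball slightly larger than $B$, we may
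assume that $e$ is the inclusion near $B$. The arcs $e(k_i)$ and $k_i$ then
agree near their ends, and their interiors lie in the simply connected manifold
$S^4-B$. So they are homotopic there, by a homotopy fixed near the ends.
A generic homotopy of a 1-manifold in a 4-manifold is an isotopy. Extending it
to an ambient isotopy supported away from $B$, we may assume that $e$ is also
the inclusion on every $k_i$.

Choose a framing of the normal bundle of $k_i$ in $H$. This framing and its
image under $de$ are two fields of 2-frames in the normal bundle of $k_i$ in
$S^4$, which has rank $3$, and they agree near the ends. The space of 2-frames
in $\R^3$ is homotopy equivalent to $SO(3)$. Its fundamental group is $\Z_2$,
generated by a full turn of the frame in its own plane. Replacing $e$ by
$e\circ\tau_i$ adds such a turn along $k_i$, and changes nothing near $B$ or
near the other arcs. Hence, for a suitable $\tau$, the frames given by
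$e\circ\tau$ and by the inclusion are homotopic relative to the ends along
every $k_i$. By the uniqueness of tubular neighborhoods, $e\circ\tau$ is
isotopic to an embedding which equals the inclusion on a neighborhood of $X$
in $H$. Since $H$ can be shrunk into this neighborhood by an isotopy within
itself, that embedding is isotopic to the inclusion.
\end{proof}

A \emph{cut system} is a set of $g$ disjoint curves on $\Sigma_g$ with connected
complement; equivalently, their classes in $H_1(\Sigma_g;\Z_2)$ are linearly
independent. We call it \emph{spanned} if there is a handlebody $V\subset S^4$
with $\partial V=\Sigma_g$, in which its curves bound disjoint properly embedded
disks. For example, $\{a_1,\dots,a_g\}$ is spanned, with $V=H$. The property is
preserved by isotopies of the curves in $\Sigma_g$, and by diffeomorphisms of
the pair $(S^4,\Sigma_g)$. Moreover, \emph{$q$ vanishes on each curve of a
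spanned system}, since its disk and a parallel disk in $V$ serve as $P$
and~$P'$.

\begin{lem}\label{lem:extend}
Let $\phi$ be a diffeomorphism of $\Sigma_g$ which preserves $q$. If
$\{\phi(a_1),\dots,\phi(a_g)\}$ is spanned, then $\phi$ extends to a
diffeomorphism of $S^4$ isotopic to the identity.
\end{lem}

\begin{proof}
Let $V$ be a handlebody in which the curves $\phi(a_i)$ bound disjoint disks.
These disks cut $V$ into a ball, because the result is irreducible and its
boundary is a sphere. Extending $\phi$ first over neighborhoods of the cocores
and then over the remaining ball, we obtain a diffeomorphism $e\colon H\to V$.
Take $\tau$ and $\Phi$ as in Lemma~\ref{lem:embed}. On $\Sigma_g$ we have
$\Phi=\phi\circ\tau$. Both $\Phi$ (by Lemma~\ref{lem:easy}) and $\phi$ preserve
$q$, so $\tau$ does too. By \eqref{eq:q} and \eqref{eq:basis},
\[
0=q(b_i)=q(\tau(b_i))=q(b_i+\epsilon_ia_i)=\epsilon_i \quad\text{in }\Z_2 .
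\]
Thus $\tau$ is the identity, and $\Phi$ extends $\phi$.
\end{proof}

We need one handlebody other than $H$. It is found by swinging the first arch,
through the fourth dimension, to the other side of the plane.

\begin{lem}\label{lem:swing}
The cut system $\{b_1,a_2,\dots,a_g\}$ is spanned.
\end{lem}

\begin{proof}
Choose a compactly supported function $\theta\colon\R^2\times[0,\infty)\to\R$
which equals $\pi$ on $D_1\times[0,1]$ and vanishes on $D_i\times[0,1]$ for
$i\ge2$. The formula
\[
\rho(x,z)=\bigl(x,\ \exp\bigl(\sqrt{-1}\,\theta(x,|z|^2)\bigr)\,z\bigr),
\qquad (x,z)\in\R^2\times\C,
\]
defines a diffeomorphism of $S^4$ which is the identity near $\infty$; its
inverse is given by $-\theta$. It fixes the plane $\R^2\times\{0\}$ and the
boxes with $i\ge2$ pointwise, and on the first box it is the reflection
$(x,t)\mapsto(x,-t)$.

Hence $\rho(\Sigma_g)$ lies in $S^3$. It bounds the region $H'$ obtained from
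$B_-$ by drilling out the mirror image of the first arch and attaching the
other arches. The tunnel is unknotted, so $H'$ is a handlebody. The mirror
image of the disk under the first arch, together with the cocores of the other
arches, gives disjoint disks in $H'$ bounded by
$\rho(b_1),\rho(a_2),\dots,\rho(a_g)$. We take $V=\rho^{-1}(H')$.
\end{proof}

\section{Cut systems spanned by handlebodies}

This section is devoted to the following statement.

\begin{thm}\label{thm:spanned}
If $q$ vanishes on each curve of a cut system, then the system is spanned.
\end{thm}

If $\phi$ preserves $q$, then $q$ vanishes on
$\phi(a_1),\dots,\phi(a_g)$. So Theorem~\ref{thm:spanned} and
Lemma~\ref{lem:extend} give Theorem~\ref{thm:precise}. Together with
Lemma~\ref{lem:easy}, this gives Theorem~\ref{thm:main}.

\subsection{The exchange of one curve}

We first show how to bring a new curve into a spanned system.

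\begin{lem}\label{lem:exchange}
Let $\alpha$ be a spanned cut system, and let $c$ be a curve with $q(c)=0$
such that $c$ and some member of $\alpha$ cross once. Then there is a spanned
cut system which contains $c$ and every member of $\alpha$ disjoint from $c$.
\end{lem}

\begin{proof}
Write $\alpha=\{u_1,\dots,u_g\}$, where $u_1$ and $c$ cross once, and let the
$u_i$ bound disjoint disks $\Delta_i$ in a handlebody $V$. We may assume that
the members which meet $c$ are transverse to it.

Suppose that $c$ meets $u_2\cup\dots\cup u_g$. Follow $c$ from $u_1$ until it
first meets another member $u_j$. Replace $\Delta_j$ by its band sum, along this
arc, with a parallel copy of $\Delta_1$. The disks are still disjoint. Their
boundaries still form a cut system, since the class of $u_j$ has become
$u_j+u_1$. The new $u_j$ meets $c$ in one point fewer, and the other members are
unchanged. Repeating this, we may assume that $c$ is disjoint from
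$u_2,\dots,u_g$. No member originally disjoint from $c$ has been altered.

Put $v_1=c$. Cutting $\Sigma_g$ along $\alpha$ gives a sphere with $2g$ holes, in
which $v_1$ is an arc joining the two copies of $u_1$. An arc between different
boundary components does not separate. So we can join the other pairs of holes,
one after another, to get disjoint curves $v_1,\dots,v_g$ such that $v_i$ and
$u_i$ cross once and $v_i$ misses the other $u_j$. As $q(u_i)=0$, we have
$q(v_i+u_i)=q(v_i)+1$. Replacing $v_i$ by $T_{u_i}(v_i)$ where necessary
($i\ge2$), we arrange that $q(v_i)=0$ for all $i$.

The sets $u_i\cup v_i$ have disjoint neighborhoods which are one-holed tori, and
the rest of $\Sigma_g$ is a sphere with $g$ holes. The same holds for the sets
$a_i\cup b_i$. Hence there is a diffeomorphism $\psi$ of $\Sigma_g$ with
$\psi(a_i)=u_i$ and $\psi(b_i)=v_i$ for all $i$. The forms $q$ and
$q\circ\psi_*$ satisfy \eqref{eq:q} and vanish on the basis $\{a_i,b_i\}$, so
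they are equal. Since $\alpha$ is spanned, Lemma~\ref{lem:extend} extends $\psi$
over $S^4$. The extension carries the spanned system $\{b_1,a_2,\dots,a_g\}$ of
Lemma~\ref{lem:swing} to $\{c,u_2,\dots,u_g\}$, which is therefore spanned.
\end{proof}

\subsection{The reduction of intersection numbers}

The next lemma supplies the curves to be exchanged. Its curves need not be in
minimal position.

\begin{lem}\label{lem:surgery}
Let $F$ be a connected open subset of $\Sigma_g$, and let $a,b$ be curves in $F$
such that $F-a$ and $F-b$ are connected. Suppose that $q(a)=0$, and that $a$ and
$b$ meet transversely in $n\ge2$ points. Then there is a curve $c\subset F$ with
$q(c)=0$ such that $c$ and $a$ cross once, and $c$ meets $b$ transversely in at
least $1$ and at most $n-1$ points.
\end{lem}

\begin{proof}
Call the $n$ components of $a-b$ \emph{edges}, and the components of
$F-(a\cup b)$ \emph{regions}. Name the two sides of $a$ left and right. Since
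$F$ is connected, each region is adjacent to an edge or to an arc of $b-a$. In
the second case, following that arc to one of its ends shows that the region is
adjacent to an edge as well.

\emph{Some region $R$ is adjacent to $a$ both on the left and on the right.}
Otherwise, label each region by the side on which it is adjacent to $a$. Both
labels occur. The regions on the two sides of an arc of $b-a$ have the same
label, because at an end of this arc they reach $a$ from the same side. So the
labels extend to a locally constant, nonconstant function on $F-a$. This
contradicts the connectedness of $F-a$.

\emph{The region $R$ is adjacent to at least two edges.} Otherwise, it lies on
both sides of one edge $s$ and is adjacent to no other edge. Then $R\cup s$ is
open and closed in $F-b$, and it omits the other $n-1\ge1$ edges. This
contradicts the connectedness of $F-b$.

Consequently there are \emph{distinct} edges $s,s'$ such that $R$ is adjacent to
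$s$ on the left and to $s'$ on the right. Choose an embedded arc $\delta$, with
interior in $R$, which leaves $s$ to the left and arrives at $s'$ from the
right. It is disjoint from $b$. Its ends divide $a$ into arcs $d_1$ and $d_2$.
As $s\ne s'$, each $d_j$ contains at least $1$, and hence at most $n-1$, of the
points of $a\cap b$.

Let $c_j$ be the curve $\delta\cup d_j$, with $d_j$ tilted slightly so that it
passes from the right of $a$ to the left. Then $c_j$ and $a$ cross once, and
$c_j$ meets $b$ transversely, once for each point of $d_j\cap b$. In
$H_1(\Sigma_g;\Z_2)$ we have $c_2=c_1+a$, and so
\[
q(c_2)=q(c_1)+q(a)+c_1\cdot a=q(c_1)+1 .
\]
Thus $q$ vanishes on one of $c_1$ and $c_2$, and we take that curve for $c$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:spanned}]
Let $\{w_1,\dots,w_g\}$ be a cut system on which $q$ vanishes. We show by
induction on $k$ that some spanned system contains $w_1,\dots,w_k$. For $k=0$,
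take $\{a_1,\dots,a_g\}$. Assume the assertion for some $k<g$, and put
\[
F=\Sigma_g-(w_1\cup\dots\cup w_k),\qquad b=w_{k+1}.
\]
Consider the pairs $(\alpha,a)$ in which $\alpha$ is a spanned system containing
$w_1,\dots,w_k$, and $a$ is a further member of $\alpha$ which meets $b$
transversely in $n\ge1$ points. Such pairs exist. Indeed, $F$ is connected, so
an isotopy with compact support in $F$ moves any further member until it meets
$b$ and is transverse to it. Choose a pair for which $n$ is smallest.

We have $q(a)=0$, because $\alpha$ is spanned. Also $F-a$ and $F-b$ are
connected, because each is the complement of a part of a cut system. If
$n\ge2$, Lemma~\ref{lem:surgery} gives a curve $c\subset F$, and
Lemma~\ref{lem:exchange} gives a spanned system $\alpha'$ containing
$w_1,\dots,w_k$ and $c$. The pair $(\alpha',c)$ contradicts the choice of $n$.
Therefore $n=1$. Lemma~\ref{lem:exchange}, applied with $c=b$, now gives a
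spanned system containing $w_1,\dots,w_{k+1}$. This completes the induction, and
the case $k=g$ is the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bianchi} F. Bianchi, \emph{A presentation of the even spin mapping
class group}, arXiv:2601.00420.

\bibitem{FK} M. Freedman and R. Kirby, \emph{A geometric proof of Rochlin's
theorem}, Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc. (1978), 85--97.

\bibitem{Ham} U. Hamenst\"adt, \emph{Generating the spin mapping class group by
Dehn twists}, arXiv:2002.08213.

\bibitem{HT} A. Hatcher and W. Thurston, \emph{A presentation for the mapping
class group of a closed orientable surface}, Topology 19 (1980), 221--237.

\bibitem{Hirose} S. Hirose, \emph{On diffeomorphisms over surfaces trivially
embedded in the 4-sphere}, Algebr. Geom. Topol. 2 (2002), 791--824.

\bibitem{HiroseSurvey} S. Hirose, \emph{Deformations of surfaces in 4-manifolds
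and mapping class groups} (in Japanese), Proceedings of the 60th Topology
Symposium, Osaka City University (2013).

\bibitem{Hirsch} M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in
Mathematics 33, Springer (1976).

\bibitem{HKM} M. Hughes, S. Kim and M. Miller, \emph{Knotted handlebodies in the
4-sphere and 5-ball}, arXiv:2111.13255.

\bibitem{Johnson} D. Johnson, \emph{The structure of the Torelli group I: A
finite set of generators for $\mathcal I$}, Ann. of Math. 118 (1983), 423--442.

\bibitem{LS} S. Lawande and K. Saha, \emph{Surfaces in 4-manifolds and
extendible mapping classes}, arXiv:2502.17640.

\bibitem{Lickorish} W. B. R. Lickorish, \emph{A representation of orientable
combinatorial 3-manifolds}, Ann. of Math. 76 (1962), 531--540.

\bibitem{Montesinos} J. M. Montesinos, \emph{On twins in the four-sphere I},
Quart. J. Math. Oxford (2) 34 (1983), 171--199.

\bibitem{Smale} S. Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc. Amer.
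Math. Soc. 10 (1959), 621--626.

\bibitem{Wajnryb} B. Wajnryb, \emph{An elementary approach to the mapping class
group of a surface}, Geom. Topol. 3 (1999), 405--466.

\end{thebibliography}

\end{document}
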